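\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}

\title{Log factors cannot be designed away:\\ the cost of optimal sampling in compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random sampling of a bounded orthonormal system of size $N$ recovers all $s$-sparse vectors from $O(s\log(s)\log(N/s))$ measurements. This is a factor $\log(s)$ more than Gaussian sampling needs. In linear approximation the corresponding factor is caused by randomness, and it disappears when the samples are chosen well. We show that in compressed sensing it does not. We construct a Hadamard matrix, with a fast transform, in which \emph{every} set of at most $c\,s\log(s)\log(N/s)$ rows annihilates an $s$-sparse vector. One matrix works for all $s$ up to $N/(\log N(\log\log N)^2)$. In this range, the result determines the worst-case sample complexity of incoherent compressed sensing under optimal design. It also yields exact approximation rates for $\ell^p$-balls and for wavelet-compressible functions, and shows that the known bound for selecting subsets of bounded orthonormal systems is sharp. For the Walsh matrix itself, we prove that no choice of rows and weights has the restricted isometry property with the Gaussian number of measurements when $s$ is a fixed power of $N$.
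\end{abstract}

\section{Introduction}

A Gaussian matrix with $m\approx s\log(N/s)$ rows allows stable recovery of every $s$-sparse vector in $\R^N$, and no matrix does so with essentially fewer \cite{FR}. Imaging devices seldom offer Gaussian measurements. They offer the rows of a fixed orthogonal or unitary matrix $U$, and the user decides which rows to acquire. The standard hypothesis on $U$ is \emph{incoherence}: all its entries are $O(N^{-1/2})$.

The number of rows needed under this hypothesis has been studied since the work of Cand\`es \& Tao \cite{CT}. After a series of improvements \cite{RV,CGV,Bou,HR}, Burstein, Iosevich \& Krause \cite{BIK1} recently proved that
\begin{equation}\label{upper}
m\geq C\cdot s\cdot\log(s)\cdot\log(N/s)
\end{equation}
uniformly random rows suffice. By a theorem of B\l asiok, Lopatto, Luh, Marcinek \& Rao \cite{BLLMR}, this cannot be improved for uniformly random rows of the Walsh matrix.

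Such factors have a visible effect in approximation. Adcock, Brugiapaglia \& King--Roskamp \cite{ABK} pointed out that if the best $s$-term error decays like $s^{-\alpha}$, then each logarithm in the measurement condition can cost a factor $(\log m)^\alpha$ in the error. For piecewise smooth functions, they showed that a well designed sampling pattern avoids much of this loss.

\subsection{Is randomness to blame?}

There is good reason to suspect that the factor $\log(s)$ in \eqref{upper} is only the price of choosing rows at random. Suppose that the support of the vector is known. Random sampling may then need $s\log(s)$ rows, because of the coupon collector effect. Yet $O(s)$ well chosen rows always suffice, by spectral sparsification \cite{BSS} or the solution of the Kadison--Singer problem \cite{MSS}. This is how the logarithm was removed from the theory of linear sampling recovery \cite{DKU}. Lower bounds for random rows leave open a similar improvement for sparse vectors. We therefore ask:
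\begin{enumerate}
\item[(Q1)] Does every incoherent matrix have $O(s\log N)$ rows from which all $s$-sparse vectors can be recovered?
\item[(Q2)] If not, how many rows are needed when both the rows and the decoder are optimal?
\item[(Q3)] Which approximation rates can optimal sampling guarantee?
\end{enumerate}

\subsection{Our contributions}

The answer to (Q1) is no, and the answer to (Q2) is \eqref{upper}. We construct a Hadamard matrix $H$ such that every set of
\begin{equation}\label{lower}
m\leq c\cdot s\cdot\log(s)\cdot\log(N/s)
\end{equation}
rows has a nonzero $s$-sparse vector in its kernel (Theorem \ref{t:main}). For this matrix, the best design improves on uniform random sampling by at most a constant factor. The result has the following features.
\begin{enumerate}
\item It concerns the kernel. Hence it applies to all decoders, to weighted and adaptively chosen rows, and to noiseless data.
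\item A single matrix works at all sparsities for which the undersampling factor $N/m$ is at least of order $\log\log N$. A variant gives a negative answer to (Q1) even for undersampling factors that do not grow with $N$ (Theorem \ref{t:prop}).
\item The matrix has entries $\pm1$, so it is perfectly incoherent. It is the fast Walsh--Hadamard transform with one permutation inserted between two of its stages.
\end{enumerate}

For (Q3), we find the exact order of the best error on $\ell^p$-balls, $0<p\leq1$ (Theorem \ref{t:lp}). It exceeds the Gelfand width by a factor of at least $(\log m)^{1/p-1/2}$. We also give a binary sampling basis, with the same coherences with the Haar wavelets as the Walsh basis, for which the best error on wavelet-compressible functions has order
\[
(\log m)^{3\alpha}/m^\alpha
\]
(Theorem \ref{t:wave}). Gaussian sampling achieves $(\log m)^\alpha/m^\alpha$ on the same class.

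Finally, we obtain an obstruction for the unmodified Walsh matrix. If $s$ is a fixed power of $N$, then every weighted selection of its rows with the restricted isometry property has at least $c\,s\log N\log\log N$ rows (Theorem \ref{t:walsh}).

\subsection{One sample set, many structures}

The rows of the Walsh matrix are indexed by $\F_2^n$. A set of rows that misses an affine subspace of codimension $k$ annihilates a $2^k$-sparse vector. Small random sets do miss such subspaces, but a designer who knows the linear structure might arrange to meet them all.

Our matrix carries many unrelated linear structures on the same set of rows, each attached to its own block of columns. The designer must meet the affine subspaces of all these structures with one set. We choose the structures at random, and show that a fixed set succeeds with a probability so small that we can take a union bound over \emph{all} sets. Each additional structure takes up columns, however. When $m$ is close to $N$ there is room for only about $\log\log N$ of them, and this is the main difficulty in the proof.

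\subsection{What is not proved}

The matrix in Theorem \ref{t:main} is obtained by a random construction. We do not prove \eqref{lower} for all row sets of the Walsh matrix, and our results do not bear on the conjecture that $O(s\log N)$ random rows suffice for the discrete Fourier matrix. They do show that a proof of that conjecture, or even of the existence of one good set of rows, must use more than orthogonality and incoherence.

\subsection{Relation to previous work}

To our knowledge, the previous lower bounds valid for all row sets contain a single logarithm. The bound $s\log(N/s)$ for stable recovery follows from the Gelfand widths of $\ell^p$-balls \cite{FPRU}. Bourgain observed that dense sets of Walsh functions contain large affine subspaces, which gives $s\log N$ even when $m$ is proportional to $N$ (see \cite{GMPT}). Siegel \cite{Sie} proved a lower bound with a smaller power of the logarithm for Fourier sampling of Besov classes. The bounds of \cite{BLM,BLLMR} concern random rows.

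The same problem arises in Banach space theory as the selection of a large subset of a bounded orthonormal system on whose span the $L^1$ and $L^2$ norms are comparable \cite{Tal,GMPT,BIK2}. It also arises in universal discretization \cite{DT} and nonlinear sampling recovery \cite{JUV}. We return to these in \S\ref{s:disc}.

Several ideas in the proofs come from elsewhere. The matrix is a generalized tensor product, a known way of building Hadamard matrices (compare \cite{Dita}). Defeating all small hitting sets by a random construction is in the spirit of the lower bound for $\varepsilon$-nets in \cite{KPW}. The moment calculation in \S\ref{s:miss} is an affine version of the one in \cite{BLLMR}. In \S\ref{s:inside} we use the container method \cite{BMS,ST}, in the probabilistic form due to Campos \& Samotij \cite{CS}. Lemma \ref{l:cube} is the entropy proof of the classical cube inequality (see \cite{Sze} for the method). A single step of the iteration in \S\ref{s:walsh} resembles known arguments for subspace evasive sets \cite{BS}.

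\subsection{Outline}

Preliminaries are collected in \S\ref{s:prelim}. The results are stated in \S\ref{s:main} and discussed in \S\ref{s:disc}. Two estimates for randomly permuted sets are proved in \S\ref{s:miss} and \S\ref{s:inside}. We construct the matrix in \S\ref{s:proof}, derive the approximation rates in \S\ref{s:rates} and treat the Walsh matrix in \S\ref{s:walsh}. Open problems follow in \S\ref{s:concl}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

The letters $c$ and $C$ denote positive constants, which are absolute unless they carry a subscript. We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Logarithms are natural unless a base is shown. The \emph{density} of a subset $A$ of a finite set $X$ is $|A|/|X|$.

A \emph{Hadamard matrix} of order $N$ is a matrix $H\in\{\pm1\}^{N\times N}$ with orthogonal columns. For a set $\Omega$ of rows, $P_\Omega H$ is the corresponding submatrix. We say that $\Omega$ \emph{annihilates} $v$ if $P_\Omega Hv=0$. The \emph{Walsh matrix} of order $2^n$ is $W=((-1)^{x\cdot t})_{x,t\in\F_2^n}$.

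An \emph{$r$-flat} is an affine subspace of dimension $r$ in a vector space over $\F_2$. If $F=b+V$ is a flat, then
\begin{equation}\label{poisson}
\sum_{t\in V^\perp}(-1)^{t\cdot b}(-1)^{t\cdot x}=|V^\perp|\,\one_F(x).
\end{equation}

\subsection{Wavelets and binary sampling}\label{ss:wavelets}

Let $\{1\}\cup\{\psi_{j,i}:j\geq0,\ 0\leq i<2^j\}$ be the orthonormal Haar basis of $L^2([0,1])$, ordered by scale. Write $e_s(f)$ for the $L^2$-error of keeping the first $s$ terms of the expansion of $f$, and $\sigma_s(f)$ for the error of keeping the $s$ largest. For $\alpha>1/2$ let
\[
\cK^\alpha=\{f:\ \|f\|_{L^2}\leq1,\ \ \sigma_s(f)\leq s^{-\alpha}\ \text{and}\ e_s(f)\leq s^{-1/2}\ \text{for all } s\geq1\}.
\]
These are the nonlinear and linear rates that wavelets with enough vanishing moments give for piecewise $\alpha$-H\"older functions \cite{ABK}.

Given Hadamard matrices $H^{(j)}$ of order $2^j$, $j\geq0$, the functions
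\[
1,\qquad b_{j,l}=2^{-j/2}\sum_{i}H^{(j)}_{l,i}\,\psi_{j,i}\quad(j\geq0,\ 0\leq l<2^j)
\]
take the values $\pm1$ and form an orthonormal basis. We call this a \emph{dyadic binary basis}. The Walsh basis is an example. The moduli $|\langle b_{j,l},\psi_{j',i}\rangle|$ are the same for all such bases, and hence so are all local coherences.

\subsection{Standard compressed sensing theory}

The restricted isometry constant $\delta_s(A)$ is the least $\delta$ such that
\[
(1-\delta)\|z\|_2^2\leq\|Az\|_2^2\leq(1+\delta)\|z\|_2^2\quad\text{for all $s$-sparse $z$}.
\]
Let $\sigma_s(z)_1$ be the $\ell^1$-distance from $z$ to the $s$-sparse vectors. The next two results are used only for upper bounds.

\begin{theorem}[\cite{Can}]\label{t:BP}
If $\delta_{2s}(A)\leq1/8$, then for every $z$, any minimizer $\hat z$ of the $\ell^1$-norm subject to $A\hat z=Az$ satisfies $\|\hat z-z\|_2\leq C\sigma_s(z)_1/\sqrt s$.
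\end{theorem}

\begin{theorem}[special case of \cite{BIK1}]\label{t:BIK}
Let $H$ be a Hadamard matrix of order $N$, let $1\leq s\leq N$, and suppose that $Cs\log(2s)\log(2eN/s)\leq m\leq N/2$. Then a uniformly random set $\Omega$ of $m$ rows satisfies $\delta_s(m^{-1/2}P_\Omega H)\leq1/8$ with positive probability.
\end{theorem}

\subsection{Random sets and cubes}

Let $X_\theta$ denote the random subset of a finite set $X$ that contains each point independently with probability $\theta$. We use two standard facts.

The first is Janson's inequality \cite[Thm.\ 2.18]{JLR}. For a family $\mathcal F$ of nonempty subsets of $X$, put
\[
M=\sum_{F\in\mathcal F}\P(F\subseteq X_\theta),\qquad
\Delta=\sum_{F\cap F'\neq\emptyset}\P(F\cup F'\subseteq X_\theta),
\]
where the second sum is over ordered pairs in $\mathcal F$, including $F=F'$. Then
\begin{equation}\label{janson}
\P(X_\theta\text{ contains no member of }\mathcal F)\leq\exp(-M^2/\Delta).
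\end{equation}

For the second, let $R$ have the law of $X_\theta$ conditioned on a decreasing event. By Harris's inequality, $R$ is stochastically dominated by $X_\theta$. By Strassen's theorem, the two can therefore be coupled so that $R\subseteq X_\theta$.

\begin{lemma}\label{l:cube}
Let $G$ be a finite vector space over $\F_2$, and let $0\leq r\leq\dim G$.
\begin{enumerate}
\item[(i)] If $A\subseteq G$ has density $\beta>0$, there is a random tuple $(x,a_1,\dots,a_r)\in G^{r+1}$ such that each point $x+\sum_i\omega_ia_i$, $\omega\in\F_2^r$, is uniformly distributed on $A$, and whose entropy in bits is at least
\[
(r+1)\log_2|G|-2^r\log_2(1/\beta).
\]
\item[(ii)] Let $Z$ be a finite set and let $A\subseteq Z\times G$ have density $\beta$. For independent and uniformly random $z\in Z$ and $r$-flat $F\subseteq G$,
\[
\P(\{z\}\times F\subseteq A)\geq\beta^{2^r}-2^r/|G|.
\]
\end{enumerate}
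\end{lemma}

\begin{proof}
(i) For $r=0$ take $x$ uniform on $A$. Given $(x,a)$ with $a=(a_1,\dots,a_r)$, let $x'$ be a conditionally independent copy of $x$ given $a$, and set $a_{r+1}=x+x'$. The new points are again uniform on $A$. Writing $\mathsf H$ for entropy,
\[
\mathsf H(x,a,a_{r+1})=\mathsf H(x,x',a)=2\mathsf H(x,a)-\mathsf H(a)\geq2\mathsf H(x,a)-r\log_2|G|.
\]
This completes the induction.

(ii) Entropy is at most the logarithm of the size of the support. So if the slice of $A$ over $z$ has density $\beta_z$, then for a proportion at least $\beta_z^{2^r}$ of all tuples $(x,a)$, the slice contains all the points $x+\sum_i\omega_ia_i$. The average over $z$ is at least $\beta^{2^r}$, by convexity. The $a_i$ are linearly dependent for a proportion at most $2^r/|G|$ of the tuples, and the remaining tuples parametrize each $r$-flat equally often.
\end{proof}

\section{Main results}\label{s:main}

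\subsection{Encoding and decoding}

Let $\mathcal B$ be a family of linear measurements on a Hilbert space, such as the rows of a matrix or the inner products with the elements of a basis. An \emph{encoder} $\mathcal E$ evaluates at most $m$ members of $\mathcal B$. A \emph{decoder} $\mathcal D$ is an arbitrary map from the data back to the space. The best error on a class $\cK$ is
\[
\rho_m(\cK,\mathcal B)=\inf_{\mathcal E,\mathcal D}\ \sup_{f\in\cK}\|f-\mathcal D(\mathcal E(f))\|.
\]
If $\pm f\in\cK$ and $\mathcal E(f)=0$, then every decoder has error at least $\|f\|$ at $f$ or at $-f$. Lower bounds obtained in this way also hold for adaptive encoders: one considers the measurements selected when all answers are zero.

\subsection{Statements}

\begin{theorem}\label{t:main}
There are constants $c>0$ and $N_0$ such that, for every power of two $N\geq N_0$, there is a Hadamard matrix $H$ of order $N$ with the following property. For every integer $s$ with
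\begin{equation}\label{range}
2\leq s\leq\frac{N}{\log N\,(\log\log N)^2},
\end{equation}
every set of at most $c\,s\log(s)\log(N/s)$ rows of $H$ annihilates a nonzero $s$-sparse vector with entries in $\{0,\pm1\}$. Multiplication by $H$ takes $O(N\log N)$ operations.
\end{theorem}

Let $m^*(H,s)$ be the least number of rows of $H$ that determine all $s$-sparse vectors. Together with Theorems \ref{t:BP} and \ref{t:BIK}, Theorem \ref{t:main} shows that in the range \eqref{range}
\[
\max_H\,m^*(H,s)\asymp s\log(s)\log(N/s),
\]
where the maximum is over Hadamard matrices of order $N$. The same order results if one asks for stable recovery by $\ell^1$-minimization.

The next result concerns a fixed sampling fraction.

\begin{theorem}\label{t:prop}
There is a constant $C$ such that the following holds. For every $0<\delta\leq1/2$ and every power of two $N\geq N_0(\delta)$, there is a Hadamard matrix of order $N$ in which every set of at most $\delta N$ rows annihilates a nonzero vector with at most $C\delta^2N/\log N$ nonzero entries.
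\end{theorem}

A measurement condition $m\geq Cs\log N$ would allow sparsity of order $\delta N/\log N$. The square of $\delta$ rules this out. We now turn to (Q3).

\begin{theorem}\label{t:lp}
Let $H$ be as in Theorem \ref{t:main}, with $N$ sufficiently large. Let
\[
(\log N)^2\leq m\leq\frac{c_1N}{\log\log N},\qquad \mu=\sqrt{\frac Nm\log m},
\]
where $c_1>0$ is a suitable constant.
\begin{enumerate}
\item[(i)] For $0<p\leq1$, the unit ball $B_p^N$ of $\ell^p$ satisfies, with constants depending only on $p$,
\[
\rho_m(B_p^N,H)\asymp\left(\frac{\log(m)\log(\mu)}{m}\right)^{1/p-1/2}.
\]
\item[(ii)] Regard the rows of $H$ as an orthonormal system of $\pm1$-valued functions on $\{1,\dots,N\}$, with the uniform probability measure. The span of any $N-m$ of them contains a function $v\neq0$ with
\[
\|v\|_{L^2}\geq c\,\mu\sqrt{\log\mu}\;\|v\|_{L^1}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:wave}
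Let $\alpha>1/2$ and $m\geq m_0(\alpha)$. Every dyadic binary basis $\mathcal B$ satisfies
\[
\rho_m(\cK^\alpha,\mathcal B)\leq C_\alpha(\log m)^{3\alpha}/m^\alpha.
\]
There is a dyadic binary basis $\mathcal B_*$, independent of $\alpha$ and $m$, with
\[
\rho_m(\cK^\alpha,\mathcal B_*)\geq c_\alpha(\log m)^{3\alpha}/m^\alpha.
\]
\end{theorem}

Our last result involves no random construction.

\begin{theorem}\label{t:walsh}
Let $0<\gamma<1/2$, let $W$ be the Walsh matrix of order $N\geq N_0(\gamma)$, and let $N^\gamma\leq s\leq N^{1-\gamma}$. If a set of rows $\Omega$ and a diagonal matrix $D$ satisfy $\delta_s(DP_\Omega W)\leq1/2$, then
\[
|\Omega|\geq c_\gamma\,s\log N\log\log N.
\]
\end{theorem}

\section{Discussion}\label{s:disc}

\subsection{Subsets of bounded orthonormal systems}

Extending a theorem of Talagrand \cite{Tal}, Gu\'edon, Mendelson, Pajor \& Tomczak-Jaegermann \cite{GMPT} showed that one can delete $m$ functions from any bounded orthonormal system of size $N$ so that $\|v\|_{L^2}\lesssim\mu(\log\mu)^{5/2}\|v\|_{L^1}$ on the span of the rest. The exponent $5/2$ has since been lowered to $1/2$ \cite{BIK2}. Bourgain's example accounts only for the factor $\mu$. Theorem \ref{t:lp}(ii) shows that $\sqrt{\log\mu}$ is also necessary in the stated range, however the subset is chosen.

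\subsection{Sampling numbers and discretization}

Arbitrary linear measurements achieve an error of order $(\log(N/m)/m)^{1/p-1/2}$ on $B_p^N$ \cite{FPRU}. Theorem \ref{t:lp}(i) thus identifies the exact worst-case loss caused by restricting to the rows of a Hadamard matrix.

One can also view the columns of $H$ as a bounded orthonormal system and the rows as sample points. Theorem \ref{t:main} then says that on every set of $c\,s\log(s)\log(N/s)$ points, some nonzero $s$-term combination vanishes. Hence no such set gives a universal discretization of the $L^2$-norm in the sense of \cite{DT}, with any weights. Likewise, bounds for sampling numbers by best $s$-term errors, as in \cite{JUV}, require this many samples if they are to hold for all bounded orthonormal systems.

\subsection{Wavelet approximation}

It was noted in \cite{ABK} that the sparsity-based measurement condition of \cite{KW} would lead to the factor $(\log m)^{5\alpha}$ in the error. For dyadic binary bases, Theorem \ref{t:wave} shows that the best exponent which follows from compressibility and local coherences is exactly $3\alpha$. In particular, no allocation of samples among the scales makes it independent of $\alpha$. Guarantees with a bounded exponent, such as those of \cite{ABK}, depend on knowing how the large coefficients are distributed across the scales.

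\section{Flats that miss a permuted set}\label{s:miss}

In this section and the next, $X=\F_2^n$, and $n$ exceeds a sufficiently large absolute constant.

\begin{lemma}\label{l:miss}
Let $r+k=n$, where $r\geq1$, $k\geq4$ and $rn\leq2^r$. Let $A\subseteq X$ satisfy $|A|\leq2^krk/32$. Let $P$ be the probability that $\pi(A)$ meets every $r$-flat, where $\pi$ is a uniformly random permutation of $X$. Then
\[
P\leq1-2^{-n},\qquad\text{and}\qquad P\leq\exp(-2^{n-2r}/100)\quad\text{if } r\leq n/3.
\]
\end{lemma}

\begin{proof}
Put $K=rk/8$, $\lambda=K2^{-r}\leq1$ and $a=\min\{r,k\}$. Note that $K\geq(n-1)/8$ is large. Let $B$ be the complement of $X_\theta$, where $\theta=e^{-\lambda}$. We apply \eqref{janson} to the family of all $r$-flats. If $F$ and $F'$ are independent uniformly random $r$-flats, then
\[
\Delta/M^2=\E\big[\one_{\{F\cap F'\neq\emptyset\}}\,e^{\lambda|F\cap F'|}\big].
\]
The Gaussian binomial coefficients satisfy $2^{i(r-i)}\leq\binom ri_2\leq4\cdot2^{i(r-i)}$. Hence, for $0\leq i\leq a$, the direction spaces of $F$ and $F'$ meet in dimension $r-i$ with probability
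\[
2^{i^2}\binom ri_2\binom ki_2\Big/\binom nr_2\leq16\cdot2^{-(r-i)(k-i)}.
\]
Given this, the flats intersect with probability $2^{i-k}$, and if they do then $\lambda|F\cap F'|=K2^{-i}$. Therefore
\[
\Delta/M^2\leq16\sum_{i=0}^a2^{i-k}\,2^{-(r-i)(k-i)}\exp(K2^{-i}).
\]
For $i<a$ we have $r\leq(i+1)(r-i)$ and $k\leq(i+1)(k-i)$. Since $(i+1)^22^{-i}\leq9/4$, this gives $K2^{-i}\leq\frac9{32}(r-i)(k-i)$. So the term with index $i<a$ is at most $2^{i-k}$, and
\[
\Delta/M^2\leq32\cdot2^{a-k}\exp(K2^{-a}).
\]
Thus $B$ meets every $r$-flat with probability at most $e^{-\Lambda}$, where
\[
\Lambda=2^{k-a}\Lambda_0,\qquad\Lambda_0=\exp(-K2^{-a})/32.
\]

We now pass from $B$ to $\pi(A)$. We have $\E|B|\geq2^n\lambda/2=2^kK/2\geq2|A|$. By Chernoff's inequality and $k\geq4$,
\[
\P(|B|<|A|)\leq\exp(-2^kK/16)\leq e^{-K}.
\]
Given its size, $B$ is uniformly distributed. The probability that a uniformly random set meets every $r$-flat is nondecreasing in its size. Hence
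\begin{equation}\label{transfer}
(1-e^{-K})P\leq e^{-\Lambda}.
\end{equation}
Since $1\geq\Lambda_0\geq e^{-K/2}/32\geq4e^{-K}$, it follows that
\[
P\leq e^{-\Lambda_0}+e^{-K}\leq1-\Lambda_0/4.
\]
Moreover $K2^{-a}\leq na2^{-a}/8\leq n/16$, so $\Lambda_0/4\geq2^{-n}$. This is the first bound.

If $r\leq n/3$, then $a=r$ and $K2^{-a}\leq1$, so $\Lambda\geq2^{n-2r}/(32e)$. The second bound follows from \eqref{transfer}, because $32e<100$ and $2^{n-2r}\geq2^{n/3}$ is large.
\end{proof}

\section{Flats inside a permuted set}\label{s:inside}

To take a union bound over all subsets of $X$ with Lemma \ref{l:miss}, we need about $4^r$ permutations, which is at least $n^2$. This is too many when $m$ is close to $N$. The next result needs only $r$ permutations.

\begin{proposition}\label{p:inside}
Let $r\geq1$ and $q=2^r\leq\sqrt n$. Let $\pi_1,\dots,\pi_r$ be independent uniformly random permutations of $X$. With probability at least $1-2^{-2^{n/2}}$, the following holds. For every $A\subseteq X$ of density at least $2^{-nr/(16q)}$, one of the sets $\pi_i(A)$ contains an $r$-flat.
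\end{proposition}

Lemma \ref{l:cube} alone finds an $r$-flat in sets of density $2^{-cn/q}$. The extra factor $r$ in the exponent will become the extra logarithm in Theorem \ref{t:main}. For the proof, set
\[
\beta=2^{-n/(8q)},\qquad\theta=\beta^r,
\]
and note that $\theta\leq\beta\leq2^{-\sqrt n/8}$. Call a set \emph{free} if it contains no $r$-flat. We first show that a random subset of a set of density $\beta$ is far from free.

\begin{lemma}\label{l:robust}
Let $T\subseteq X$ have density at least $\beta$. Let $D$ be a random set, defined jointly with $X_\theta$, which meets every $r$-flat contained in $T\cap X_\theta$. Then $\E|D|\geq\theta|T|/(3q^2)$.
\end{lemma}

\begin{proof}
Take the random tuple $(x,a)$ that Lemma \ref{l:cube}(i) associates with $T$. Let $\phi$ be its density with respect to the uniform distribution on $X^{r+1}$. The entropy bound gives
\[
\E\log_2\phi(x,a)\leq q\log_2(1/\beta)=n/8.
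\]
The negative part of $\log_2\phi(x,a)$ has mean at most $\max_{0<t\leq1}t\log_2(1/t)<1$. By Markov's inequality, $\phi(x,a)>2^{n/2}$ with probability at most $1/3$. The probability that $\phi(x,a)\leq2^{n/2}$ and the $a_i$ are linearly dependent is at most $2^{n/2}q2^{-n}\leq1/6$.

Condition on neither event occurring. We obtain a probability distribution $\nu$ on the $r$-flats in $T$ with two properties. Each point lies in a $\nu$-random flat with probability at most $2q/|T|$, and $\nu$ is at most $2^{n/2+1}$ times the uniform distribution on all $r$-flats in $X$.

Let $F$ and $F'$ be independent with law $\nu$. The first property gives
\[
\P(|F\cap F'|=1)\leq2q^2/|T|.
\]
A uniformly random $r$-flat contains $i+1$ given affinely independent points with probability at most $(q2^{-n})^{i+1}$. There are at most $q^{i+1}$ choices of such points in $F$. So the second property gives
\[
\P(|F\cap F'|=2^i)\leq2^{n/2+1}(q^22^{-n})^{i+1},\qquad1\leq i\leq r.
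\]
For these $i$ we have $2^i/i\leq2^r/r$, and hence $\theta^{-2^i}\leq2^{ni/8}$. Consequently
\begin{equation}\label{overlap}
\E\big[|F\cap F'|\,\theta^{-|F\cap F'|}\big]
\leq\frac{2q^2}{\theta|T|}+2q^22^{-n/2}\sum_{i\geq1}\big(2q^22^{-7n/8}\big)^i
\leq\frac{3q^2}{\theta|T|},
\end{equation}
because the second term in the middle is at most $2^{-n}$.

Now define
\[
Y=\theta^{-q}\sum_F\nu(F)\one_{\{F\subseteq X_\theta\}},\qquad
Y_x=\theta^{-q}\sum_{F\ni x}\nu(F)\one_{\{F\subseteq X_\theta\}}.
\]
Then $\E Y=1$, and $\E\sum_xY_x^2$ is the left-hand side of \eqref{overlap}. The hypothesis on $D$ gives $Y\leq\sum_{x\in D}Y_x$. By the Cauchy--Schwarz inequality,
\[
1\leq\E|D|\cdot\E\sum_xY_x^2\leq\E|D|\cdot\frac{3q^2}{\theta|T|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:containers}
There is a family of at most $2^{16q^2n\theta|X|}$ subsets of $X$, each of density less than $\beta$, such that every free set is contained in one of them.
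\end{lemma}

\begin{proof}
Let $\varepsilon=1/(4q^2)$. For $S\subseteq X$, put $Z(S)=\P(S\cup X_\theta\text{ is free})$. If $S$ is free, then
\begin{equation}\label{Zlower}
Z(S)\geq(1-\theta)^{|X|}\geq e^{-2\theta|X|},
\end{equation}
and we define
\[
T(S)=\{x\in X:\ Z(S\cup\{x\})>(1-\varepsilon)Z(S)\}.
\]

We claim that $T=T(S)$ has density less than $\beta$. Let $R$ have the law of $X_\theta$ conditioned on the decreasing event that $S\cup X_\theta$ is free, and couple it with $X_\theta$ so that $R\subseteq X_\theta$. For $x\in T$,
\[
\P(x\in R)=\theta\,Z(S\cup\{x\})/Z(S)>(1-\varepsilon)\theta.
\]
Hence $D=(T\cap X_\theta)\setminus R$ satisfies $\E|D|\leq\varepsilon\theta|T|$. Since $R$ is free, $D$ meets every $r$-flat in $T\cap X_\theta$. The claim follows from Lemma \ref{l:robust}.

Given a free set $A$, start with $S=\emptyset$. As long as $A\not\subseteq T(S)$, add a point of $A\setminus T(S)$ to $S$. The set $S$ stays free, and each step multiplies $Z(S)$ by at most $1-\varepsilon$. By \eqref{Zlower}, the process stops with $|S|\leq2\theta|X|/\varepsilon=8q^2\theta|X|$, and then $A\subseteq T(S)$. There are at most $(|X|+1)^{8q^2\theta|X|}\leq2^{16q^2n\theta|X|}$ such sets $S$.
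\end{proof}

\begin{proof}[Proof of Proposition \ref{p:inside}]
The density in the statement equals $\sqrt\theta$. It therefore suffices to consider sets $A$ of size $l=\lceil\sqrt\theta\,|X|\rceil\geq2^{n/2}$. Since $16q^2n\sqrt\theta\leq1$, the family in Lemma \ref{l:containers} has at most $2^l$ members. A uniformly random set of size $l$ lies in a given member with probability at most $\beta^l$. So it is free with probability at most $(2\beta)^l$.

There are at most $(e|X|/l)^l\leq(e\beta^{-r/2})^l$ sets $A$ of size $l$. The probability that for some $A$ all the sets $\pi_1(A),\dots,\pi_r(A)$ are free is thus at most
\[
(e\beta^{-r/2})^l(2\beta)^{rl}\leq\big(2e\sqrt\beta\big)^{rl}\leq2^{-l}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:prop}}\label{s:proof}

\subsection{Recipe}

\noindent\textbf{Inputs:} A large power of two $N$, and a prefix-free set $\mathcal W$ of binary words of length at most $h$.

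\medskip\noindent\textbf{Parameters:} Let $n=\lfloor\frac14\log_2N\rfloor$ and $h=\log_2N-n$, so that $3n\leq h\leq3n+3$.

\medskip\noindent\textbf{Permutations:} Choose independent uniformly random permutations $\pi_w$ of $\F_2^n$, one for each $w\in\mathcal W$. For $g\in\F_2^h$, let $\pi_g=\pi_w$ if $g$ begins with $w\in\mathcal W$. If there is no such $w$, let $\pi_g$ be the identity.

\medskip\noindent\textbf{Matrix:} Index the rows by $(x,y)$ and the columns by $(t,g)$, both in $\F_2^n\times\F_2^h$, and set
\begin{equation}\label{matrix}
H_{(x,y),(t,g)}=(-1)^{t\cdot\pi_g(x)+g\cdot y}.
\end{equation}

Columns with different $g$ are orthogonal, as one sees by summing over $y$. Columns with the same $g$ and different $t$ are orthogonal because $\pi_g$ is a bijection. Thus $H$ is a Hadamard matrix. To apply it, one takes a Walsh transform in $t$, permutes the entries, and takes a Walsh transform in $g$. This costs $O(N\log N)$ operations.

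\subsection{Technical lemmas}

\begin{lemma}\label{l:null}
Let $w\in\mathcal W$ have length $j$, and write $y=(y',y'')\in\F_2^j\times\F_2^{h-j}$. Let $F\subseteq\F_2^n$ and $E\subseteq\F_2^{h-j}$ be flats. Suppose that $\Omega$ contains no row $(x,y)$ with $\pi_w(x)\in F$ and $y''\in E$. Then $\Omega$ annihilates a vector in $\{0,\pm1\}^N$ with exactly $N/(2^j|F||E|)$ nonzero entries.
\end{lemma}

\begin{proof}
Write $F=b+V$ and $E=d+U$. Let
\[
v_{(t,g)}=(-1)^{t\cdot b+g''\cdot d}\quad\text{if } t\in V^\perp \text{ and } g=(w,g'')\text{ with } g''\in U^\perp,
\]
and let all other entries be zero. There are $s_0=|V^\perp||U^\perp|=N/(2^j|F||E|)$ nonzero entries. On the support of $v$ we have $\pi_g=\pi_w$. So \eqref{poisson} gives
\[
(Hv)_{(x,y)}=s_0\,(-1)^{w\cdot y'}\,\one_F(\pi_w(x))\,\one_E(y''),
\]
which vanishes on $\Omega$.
\end{proof}

\begin{lemma}\label{l:dense}
Let $2\leq q=2^r\leq\sqrt n$. Suppose that $\mathcal W$ contains $r$ words of length $j$ whose permutations satisfy the conclusion of Proposition \ref{p:inside}. Let $m$ be a real number with $2^{-n}N\leq m\leq2^{-j-1}N$. Then every set $\Omega$ of at most $m$ rows annihilates a nonzero vector in $\{0,\pm1\}^N$ with at most $256m/(nr)$ nonzero entries.
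\end{lemma}

\begin{proof}
Choose the integer $i$ with $1/4<2^im/N\leq1/2$. Then $j\leq i\leq n$. Let $\bar y$ denote the last $h-i\geq2n$ coordinates of $y$. There are $2^{-i}N\geq2m$ pairs $(x,\bar y)$. Hence the set $A_0$ of pairs that arise from no row in $\Omega$ has density at least $1/2$.

Choose the integer $u\geq0$ with
\[
nr/(64q)<2^u\leq nr/(32q).
\]
By Lemma \ref{l:cube}(ii), there is a $u$-flat $\bar E\subseteq\F_2^{h-i}$ such that $A=\{x:\{x\}\times\bar E\subseteq A_0\}$ has density at least
\[
2^{-2^u}-2^{u-2n}\geq2^{-2^{u+1}}\geq2^{-nr/(16q)}.
\]
Here we used $2^u\leq n$. By hypothesis, $\pi_w(A)$ contains an $r$-flat $F$ for one of the $r$ words $w$. Apply Lemma \ref{l:null} with $E=\F_2^{i-j}\times\bar E$. The resulting vector has
\[
\frac{N}{2^iq2^u}\leq4m\cdot\frac{64}{nr}
\]
nonzero entries.
\end{proof}

\subsection{Step 1. Choice of the words and permutations}

We now prove Theorem \ref{t:main}. Let $r_*=\lfloor\frac12\log_2n\rfloor$, and choose $j_*$ with $4r_*\leq2^{j_*}<8r_*$. Let $\mathcal W$ consist of
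\begin{itemize}
\item $M_j=\lfloor2^j/j^2\rfloor$ words of length $j$, for each $2\leq j\leq h$, and
\item $r_*$ further words of length $j_*$.
\end{itemize}
Since $\sum_{j\geq2}j^{-2}+1/4<1$, Kraft's theorem provides a prefix-free set with these lengths.

Call a pair $(j,r)$ \emph{admissible} if $1\leq r\leq n-4$, $rn\leq2^r$, and one of the following holds:
\[
\text{(a)}\quad j=h,\qquad\qquad\text{(b)}\quad r\leq n/3\ \text{ and }\ 3r\leq j\leq h.
\]
We claim that, with probability tending to one as $N\to\infty$, the permutations have two properties.
\begin{enumerate}
\item[(P1)] For every admissible $(j,r)$ and every $A\subseteq\F_2^n$ with $|A|\leq2^krk/32$, where $k=n-r$, there is a word $w\in\mathcal W$ of length $j$ such that $\pi_w(A)$ misses some $r$-flat.
\item[(P2)] The permutations of the $r_*$ further words satisfy the conclusion of Proposition \ref{p:inside}.
\end{enumerate}

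Only (P1) needs an argument. Fix $j$, $r$ and $A$. The property fails for them with probability at most $P^{M_j}$, with $P$ as in Lemma \ref{l:miss}. In case (a) we have $M_h\geq2^{2n}$, and so
\[
P^{M_h}\leq(1-2^{-n})^{2^{2n}}\leq\exp(-2^n).
\]
In case (b), $r\geq\log_2n$ is large, so that $M_j\geq\lfloor8^r/(9r^2)\rfloor\geq100\cdot4^r$. The second bound of Lemma \ref{l:miss} then gives $P^{M_j}\leq\exp(-2^n)$ as well. There are at most $hn$ pairs and $2^{2^n}$ sets $A$. Hence (P1) fails with probability at most $hn(2/e)^{2^n}$.

Fix permutations satisfying (P1) and (P2). Let $s$ satisfy \eqref{range}, put
\[
m=c\,s\log(s)\log(N/s),
\]
and let $|\Omega|\leq m$. We take $c$ sufficiently small, and then $N_0$ sufficiently large.

\subsection{Step 2. The case $s\leq N/(\log N)^5$}

If $s<16$, then $2^{|\Omega|}<N$. Two columns of $H$ therefore agree on $\Omega$, which gives a $2$-sparse vector as required.

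Suppose that $s\geq16$. Let $\ell=\lceil\log_2(N/s)\rceil$ and $s_0=2^{-\ell}N$, so that $s/2<s_0\leq s$ and $s_0\geq16$. We choose an admissible pair with
\begin{equation}\label{choice}
j+r=\ell,\qquad rk\gtrsim\log(s)\log(N/s),\qquad\text{where } k=n-r.
\end{equation}
Put $r_1=\lfloor n/3\rfloor$.
\begin{itemize}
\item If $\ell\geq h+r_1$, take $j=h$ and $r=\ell-h$. Then $r\geq r_1\gtrsim\log N$, and $k=\log_2s_0$ satisfies $k\geq4$ and $k\gtrsim\log s$. This is case (a).
\item If $\ell<h+r_1$, take $r=\min\{r_1,\lfloor\ell/4\rfloor\}$ and $j=\ell-r\geq3r$. We have $j\leq h$, since either $r=r_1$ or $\ell<4r_1\leq h$. Also $r\gtrsim\ell\gtrsim\log(N/s)$ and $k\geq2n/3\gtrsim\log s$. This is case (b).
\end{itemize}
In both cases $2^r\geq\frac12(\log N)^{5/4}$, which implies $rn\leq2^r$. So the pair is admissible.

By \eqref{choice} we have $|\Omega|\leq s_0rk/32$ if $c$ is small. Moreover $s_0=2^{h-j}2^k$. Hence there is a $d\in\F_2^{h-j}$ such that at most $2^krk/32$ rows $(x,y)\in\Omega$ have $y''=d$. Let $A$ be the set of their $x$-coordinates. By (P1), there are a word $w$ of length $j$ and an $r$-flat $F$ disjoint from $\pi_w(A)$. Lemma \ref{l:null} with $E=\{d\}$ shows that $\Omega$ annihilates a vector with $2^{-j-r}N=s_0\leq s$ nonzero entries.

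\subsection{Step 3. The case $s>N/(\log N)^5$}

Now $\log(N/s)\leq5\log\log N$. Together with \eqref{range}, this gives
\[
m\leq5c\,s\log N\log\log N\leq\frac{5cN}{\log\log N}.
\]
Since $2^{j_*}\lesssim\log\log N$, we have $m\leq2^{-j_*-1}N$ if $c$ is small. We also have $m\geq2^{-n}N$ for large $N$. By (P2) and Lemma \ref{l:dense}, $\Omega$ annihilates a nonzero vector in $\{0,\pm1\}^N$ with at most
\[
\frac{256m}{nr_*}\lesssim\frac{m}{\log N\log\log N}\leq5cs
\]
nonzero entries. For small $c$ this vector is $s$-sparse. The proof of Theorem \ref{t:main} is complete. \qed

\subsection{Proof of Theorem \ref{t:prop}}

Choose $j\geq0$ with $1/4<2^j\delta\leq1/2$. Let $\mathcal W$ consist of all $r=2^j$ words of length $j$. For $N\geq N_0(\delta)$ we have $2^r\leq\sqrt n$ and $\delta\geq2^{-n}$. Fix permutations satisfying the conclusion of Proposition \ref{p:inside}, and apply Lemma \ref{l:dense} with $m=\delta N$. The resulting vector has at most $256\delta N/(nr)\leq1024\delta^2N/n$ nonzero entries. \qed

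\section{Proof of Theorems \ref{t:lp} and \ref{t:wave}}\label{s:rates}

\subsection{Proof of Theorem \ref{t:lp}}

Put
\[
S=\frac{m}{\log(m)\log(\mu)}=\frac{N}{\mu^2\log\mu}.
\]
Since $\log\mu\leq\log N\leq\sqrt m$, we have $S\geq\sqrt m/\log m$. Both $m$ and $\mu$ tend to infinity with $N$. So for each fixed $\tau>0$ and all large $N$, the integer $s=\lceil\tau S\rceil$ satisfies $\log s\asymp\log m$ and $\log(N/s)\asymp\log\mu$. Hence
\[
s\log(s)\log(N/s)\asymp\tau m,
\]
with constants independent of $\tau$.

For a small constant $\tau$, Theorems \ref{t:BIK} and \ref{t:BP} give $m$ rows and a decoder whose error at $z\in B_p^N$ is at most $C\sigma_s(z)_1/\sqrt s\leq Cs^{1/2-1/p}$. This is the upper bound in (i).

Now take $\tau$ to be a large constant. If $c_1$ is small enough, then $s$ satisfies \eqref{range}. Indeed, this is clear for $m\leq\sqrt N$, and otherwise $\log(m)\log(\mu)\gtrsim\log N\log\log N$. By Theorem \ref{t:main}, any $m$ rows annihilate an $s$-sparse vector $v\neq0$. H\"older's inequality gives $\|v\|_2\geq s^{1/2-1/p}\|v\|_p$, which proves the lower bound in (i). By orthogonality, $v$ lies in the span of the other $N-m$ rows. It satisfies $\|v\|_{L^2}\geq\sqrt{N/s}\,\|v\|_{L^1}$, which proves (ii). \qed

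\subsection{Proof of Theorem \ref{t:wave}}

In this proof, constants may depend on $\alpha$.

\medskip\noindent\textit{Upper bound.} Let $J=\lceil2\alpha\log_2m\rceil$, $s=\lfloor\tau m/(\log m)^3\rfloor$ and $m_1=\lceil Cs(\log m)^2\rceil$. We measure the inner product with the constant function. At each scale $j<J$ with $2^j<2m_1$, we take all measurements and recover the coefficients exactly. At each other scale $j<J$, we take $m_1$ rows of $H^{(j)}$ given by Theorem \ref{t:BIK} for sparsity $2s$, and use $\ell^1$-minimization. The total number of measurements is at most $1+2Jm_1$, which is at most $m$ if $\tau$ is a small constant.

Let $z$ be the sequence of Haar coefficients of $f\in\cK^\alpha$, and let $z^{(j)}$ be its part at scale $j$. Grouping the rearranged coefficients into dyadic blocks gives
\[
\sum_j\sigma_s(z^{(j)})_1\leq\sigma_s(z)_1\leq\sum_{i\geq0}(2^is)^{1/2}\sigma_{2^is}(f)\lesssim s^{1/2-\alpha}.
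\]
By Theorem \ref{t:BP}, the error is at most $Cs^{-\alpha}+e_{2^J}(f)\leq Cs^{-\alpha}+m^{-\alpha}$, as required.

\medskip\noindent\textit{Lower bound.} Define $\mathcal B_*$ by taking $H^{(j)}$ from Theorem \ref{t:main} whenever $2^j\geq N_0$, and the Walsh matrix otherwise. Write $2\alpha=1+3\gamma$, where $\gamma>0$. There are at least $c\log m$ scales with
\[
m^{1+\gamma}\leq2^j\leq m^{1+2\gamma}.
\]
Any encoder uses at most $Cm/\log m$ measurements at one of them, say $j$. Let $s=\lceil\tau m/(\log m)^3\rceil$ with $\tau$ a large constant. Then $s\log(s)\log(2^j/s)\gtrsim\tau m/\log m$, and \eqref{range} holds with $N=2^j$. By Theorem \ref{t:main}, the selected rows of $H^{(j)}$ annihilate an $s$-sparse vector $v$ with $\|v\|_2=1$. All the measurements of
\[
f=s^{-\alpha}\sum_iv_i\psi_{j,i}
\]
therefore vanish.

It remains to check that $f\in\cK^\alpha$. For $t\leq s$ we have $\sigma_t(f)\leq s^{-\alpha}\leq t^{-\alpha}$, and $\sigma_t(f)=0$ for larger $t$. For large $m$ we have $s^{2\alpha}\geq2m^{1+2\gamma}\geq2^{j+1}$. Thus $e_t(f)\leq s^{-\alpha}\leq t^{-1/2}$ for $t\leq2^{j+1}$, and $e_t(f)=0$ for larger $t$. So $\pm f\in\cK^\alpha$, and the error is at least $\|f\|_{L^2}=s^{-\alpha}$. \qed

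\section{Proof of Theorem \ref{t:walsh}}\label{s:walsh}

\subsection{The idea}

The restricted isometry property prevents a subspace of codimension $\log_2s$ from containing too many sampled points. We build such a subspace in stages. Each stage spends half of the dimensions that remain, and captures about $\log s$ new points. The gain per stage does not decrease, because the sample becomes denser in the successive quotients. There are about $\log\log N$ stages.

\subsection{Step 1. Flats contain few points}

Let $N=2^n$, $m=|\Omega|$ and $k=\lfloor\log_2s\rfloor$. Then $\min\{k,n-k\}\geq c_\gamma n$. Define a measure on $\Omega\subseteq\F_2^n$ by $\nu(x)=|D_{xx}|^2$. Testing the restricted isometry property on a coordinate vector gives $\nu(\Omega)\geq1/2$.

Let $F=b+V$ be a flat of codimension $k$, and let $v_t=(-1)^{t\cdot b}\one_{V^\perp}(t)$. This vector is $s$-sparse. By \eqref{poisson},
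\[
4^k\nu(F)=\|DP_\Omega Wv\|_2^2\leq2\|v\|_2^2=2^{k+1}.
\]
Hence
\begin{equation}\label{light}
\nu(F)\leq2^{1-k}\quad\text{for every flat $F$ of codimension at least $k$}.
\end{equation}
Let $\Omega'=\{x\in\Omega:\nu(x)\geq1/(4m)\}$. Then $\nu(\Omega')\geq1/4$, and every flat as in \eqref{light} satisfies
\begin{equation}\label{few}
|F\cap\Omega'|\leq8m2^{-k}.
\end{equation}

\subsection{Step 2. One stage}

\begin{lemma}\label{l:stage}
Let $\ell$ be a power of two with $4\log_2k\leq\ell\leq k/8$. Every subspace $V\subseteq\F_2^n$ of codimension $k+\ell$ is contained in a subspace $V'$ of codimension $k+\ell/2$ with
\[
|(V'\setminus V)\cap\Omega'|\geq k/32.
\]
\end{lemma}

\begin{proof}
Let $G=\F_2^n/V$, and let $A$ be the image of $\Omega'$ in $G$ with the zero element removed. By \eqref{light}, $\Omega'$ meets at least $2^{k-3}$ cosets of $V$. So $|A|\geq2^{k-4}$, and $A$ has density at least $2^{-\ell-4}\geq2^{-2\ell}$.

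Choose the integer $u$ with $k/(8\ell)<2^u\leq k/(4\ell)$. Apply Lemma \ref{l:cube}(ii) with $Z$ a single point, and average over the direction of the flat. There is a subspace $U\subseteq G$ of dimension $u$ for which the number of cosets contained in $A$ is at least
\[
\frac{|G|}{2^u}\,2^{-2\ell2^u}-1\geq\frac{2^{k/2}}{k}-1\geq\ell.
\]
Pick $\ell/4$ of these cosets. Their union has $2^u\ell/4\geq k/32$ points. Its linear span has dimension at most $u+\ell/4\leq\ell/2$, since $u\leq\log_2k\leq\ell/4$. Enlarge the span to dimension exactly $\ell/2$, and let $V'$ be its preimage in $\F_2^n$.
\end{proof}

\subsection{Step 3. Concluding the proof}

Let $\ell_0$ be the largest power of two not exceeding $\min\{k/8,n-k\}$, so that $\ell_0\geq c_\gamma n$. Start with any subspace of codimension $k+\ell_0$. Apply Lemma \ref{l:stage} with $\ell=\ell_0,\ell_0/2,\ell_0/4,\dots$, for as long as $\ell\geq4\log_2k$. For large $n$, the number of stages is at least
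\[
\log_2\frac{\ell_0}{4\log_2k}\geq\frac12\log_2n.
\]
Different stages contribute disjoint sets of points. The final subspace thus has codimension at least $k$ and contains at least $(k/64)\log_2n$ points of $\Omega'$. By \eqref{few},
\[
m\geq\frac{2^kk\log_2n}{512}\geq c_\gamma\,s\log N\log\log N.
\]
This proves Theorem \ref{t:walsh}. \qed

\section{Conclusions and challenges}\label{s:concl}

Under incoherence alone, the second logarithm in the measurement condition of compressed sensing survives every choice of samples and every decoder. Several problems remain.

\medskip\noindent\textit{1.\ The Walsh matrix.} When $s$ is a fixed power of $N$, the least number of Walsh rows with the restricted isometry property now lies between the orders $s\log N\log\log N$ and $s(\log N)^2$. Which is correct? The proof of Theorem \ref{t:walsh} uses the upper restricted isometry inequality, so it does not settle whether $O(s\log N)$ well chosen Walsh rows suffice for recovery.

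\medskip\noindent\textit{2.\ Deleting half of the rows.} For $m=N/2$, is the factor $\sqrt{\log N\log\log N}$ in the selection theorem necessary for the best subset? Our construction does not decide this. A word of length $j$ merges $2^j$ rows into one, and so it is useful only when $m\lesssim2^{-j}N$.

\medskip\noindent\textit{3.\ Explicit examples.} The permutations in \eqref{matrix} are random. It would be interesting to find explicit permutations with properties (P1) and (P2), or a classical orthogonal system that satisfies the conclusion of Theorem \ref{t:main}.

\end{document}
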